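\documentclass[12pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{tikz}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{observation}[theorem]{Observation}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{On $r$-Guarding Thin Orthogonal Polygons\\ by Local Labels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the $r$-guarding version of the art gallery problem, a guard sees a point
if the two span an axis-aligned rectangle inside the polygon. Biedl and Mehrabi
proved that a minimum guard set can be found in linear time in thin polygons
without holes, and more generally whenever the dual graph has bounded treewidth,
even if the points to watch and the permitted guards are prescribed. They build
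an auxiliary graph on the maximal rectangles, bound its treewidth, and apply
Courcelle's theorem.

We give a short proof that needs none of these steps. Sweeping each rectangle
with a short bar turns guarding into a labelling problem on the dual graph in
which only neighbours constrain each other, and the textbook dynamic program
solves it. One argument covers thin and thick polygons. For thin polygons whose
dual has treewidth $k$, it yields the explicit run-time $2^{O(k)}n$.
\end{abstract}

\section{Introduction}

The art gallery problem asks for the fewest guards that together see a given
polygon~\cite{orourke}. Under straight-line visibility it is \textsc{NP}-hard
for orthogonal polygons~\cite{schuchardt}, and for vertex guards it remains so
in thin polygons without holes~\cite{tomas}. Under rectangle visibility, the
latter polygons can be guarded optimally in linear time~\cite{bm16}. This paper
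gives an elementary proof of that theorem and of its extensions.

\paragraph{Definitions and Model.}
Throughout, $P$ is a closed orthogonal polygon with $n$ vertices and $h\geq 0$
holes, bounded by disjoint simple curves. Rectangles are closed and
axis-aligned. Prolong both edges at each reflex vertex through the interior
until they reach the boundary $\partial P$. These \emph{rays} cut $P$ into a set
$\Psi$ of rectangles, the \emph{pixels}. The \emph{dual graph} $D$ has vertex
set $\Psi$ and joins pixels with a common side. We call $P$ \emph{thin} if all
pixel-corners are on $\partial P$.

An $a\times b$ \emph{block} is a rectangle made of $ab$ pixels in $a$ rows and
$b$ columns. For $K\geq 1$, we call $P$ \emph{$K$-thin} if it has no
$(K+1)\times(K+1)$ block. Thin polygons are $1$-thin. A block induces a grid in
$D$, so our definition includes the $K$-thin polygons of~\cite{bm16}, whose dual
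graph has no induced $(K+1)\times(K+1)$-grid.

A point $g$ \emph{$r$-guards} a point $u$ if their bounding box $R(g,u)$ lies
in $P$. Such a box is \emph{degenerate} if no rectangle of positive area in $P$
contains it. One may allow or forbid guarding through degenerate boxes, and all
our statements hold for both choices. A \emph{guard} is a point or a pixel. We
view it as a point set, which guards $u$ if one of its points $r$-guards $u$.
Given $U\subseteq P$ and $\Gamma\subseteq P\cup\Psi$, the
\emph{$(U,\Gamma,P)$-rGuarding problem} asks for a smallest $S\subseteq\Gamma$
that guards every point of $U$, or for the answer that there is none.

\paragraph{Related Results.}
The study of $r$-guards goes back to Keil~\cite{keil}. For $U=\Gamma=P$ and no
holes, Worman and Keil~\cite{worman} gave an $\tilde O(n^{17})$-time algorithm,
and a preprint of Mezei~\cite{mezei} reduces this to $O(n^2)$. Pixel-guards are
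due to Biedl et al.~\cite{biedl11}.

Biedl and Mehrabi~\cite{bm16} solved $(U,\Gamma,P)$-rGuarding in $O(f(k)n)$
time for thin polygons whose dual has treewidth $k$. They make $U$ and $\Gamma$
finite by comparing the visibility regions of corners, sides and interiors of
pixels. They then form a graph on points, guards and maximal rectangles,
construct a tree decomposition of it, and solve a distance-2 domination problem
with Courcelle's theorem~\cite{courcelle}. To drop thinness, they bound the
number of maximal rectangles at a pixel by analyzing the staircases that
delimit a visibility region.

The work closest to our method is their sequel~\cite{bm17} (see~\cite{bm21} for
a journal treatment; we refer to the arXiv versions of~\cite{bm16,bm17}). It
expresses visibility along staircases and other orthogonal paths as directed
reachability, and remarks that dynamic programming can replace Courcelle's
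theorem there. It sets $r$-guarding apart as the one model not defined by paths,
and refers to~\cite{bm16} for it. Rieck and Scheffer~\cite{rieck} use a direct
dynamic program for a dispersion variant of guarding in tree-shaped polyominoes.

\paragraph{Our Results.}
We reprove all algorithmic results of~\cite{bm16}, for arbitrary $U$ and
$\Gamma$ and with explicit run-times. The idea is never to handle a long
rectangle as a whole. In a $K$-thin polygon, every rectangle is at most $K$
pixels across in one direction, so a short \emph{bar} can sweep it step by step
(Lemma~\ref{lem:sweep}). Let each lit bar name the reason why it is lit: a
guard that touches it, or the bar behind it. A guard set then becomes a
labelling of the pixels that can be checked between neighbours
(Lemma~\ref{lem:labels}).

These two lemmas are the entire reduction, and the dynamic program runs on a
tree decomposition of $D$ itself. Maximal rectangles, the auxiliary graph, its
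tree decomposition and monadic second-order logic all disappear. Making $U$ and
$\Gamma$ finite becomes a remark, and thick polygons need no separate treatment.

We owe to~\cite{bm17} the idea of passing visibility along in fixed directions,
and to~\cite{bm16,bm17} that of keeping one point per corner, side and interior
of a pixel. The connectivity argument in Lemma~\ref{lem:labels} also appears
in~\cite{bm16}. We prove all of this here and assume no result about guarding.

\section{Polygons With a Dual of Small Treewidth}

In this section $P$ is $K$-thin for a given $K$. For thin polygons, read $K=1$
throughout.

\subsection{Sweeping With Bars}

We first record the familiar fact that pixels line up.

\begin{observation}\label{obs:grid}
No pixel-corner lies in the relative interior of a pixel-side, so pixels that
share a segment share a whole side. Every rectangle $R\subseteq P$ of positive
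area is contained in a block.
\end{observation}
\begin{proof}
Suppose a corner $c$ of $\psi'$ lies inside a side of $\psi$. Then $P$ covers
at least three quadrants at $c$. If it covers exactly three, then $c$ is reflex
and one of its rays enters $\psi$. If it covers all four, then the ray along the
perpendicular side of $\psi'$ continues through $c$ into $\psi$. Neither can
happen to a pixel.

A ray that meets the interior of $R$ crosses $R$ completely, so the pixels cut
$R$ into a grid. By the first claim, the pixels in a row of this grid have the
same $y$-range, and those in a column have the same $x$-range.
\end{proof}

A \emph{rightward bar} is a column of at most $K$ consecutive pixels, viewed as
a rectangle. If degenerate boxes are allowed, then every horizontal pixel-side
is also a rightward bar, of height zero. The \emph{predecessor} $B^-$ of a
rightward bar $B$ is the rightward bar whose right side equals the left side of
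$B$, if there is one. Rotating these definitions gives upward, leftward and
downward bars; bars of different directions count as different. We say that $B$
is \emph{downstream} of $A$ if we get from $B$ to $A$ by taking the predecessor
zero or more times. See Figure~\ref{fig:sweep}.

\begin{figure}[t]
\centering
\begin{tikzpicture}
\fill[gray!25] (0,0) rectangle (1.4,1.8);
\foreach \x in {0,1.4,3.4,4.8,6.8} \draw (\x,0)--(\x,1.8);
\draw (0,0)--(6.8,0) (0,1.8)--(6.8,1.8);
\draw[dashed] (0,0.9)--(6.8,0.9);
\fill (0.5,0.4) circle (2pt) node[right] {$g$};
\fill (5.8,1.4) circle (2pt) node[right] {$u$};
\node (a) at (0.7,-0.45) {$A$};
\node (b) at (2.4,-0.45) {$(B^-)^-$};
\node (c) at (4.1,-0.45) {$B^-$};
\node (d) at (5.8,-0.45) {$B$};
\draw[->] (d)--(c); \draw[->] (c)--(b); \draw[->] (b)--(a);
\end{tikzpicture}
\caption{A $2\times 4$ block swept by rightward bars. Arrows lead to
predecessors.}
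\label{fig:sweep}
\end{figure}

\begin{lemma}\label{lem:sweep}
A guard $\gamma$ guards a point $u$ if and only if $u$ lies in a bar that is
downstream of a bar meeting $\gamma$.
\end{lemma}
\begin{proof}
If $B$ is downstream of $A$, then the bars from $A$ to $B$ form a rectangle in
$P$, which has positive area unless degenerate boxes are allowed. So every point
of $A$ $r$-guards every point of $B$.

Conversely, let $g\in\gamma$ $r$-guard $u$. If $R(g,u)$ is not degenerate, then
it lies in a block by Observation~\ref{obs:grid}. Since $P$ is $K$-thin, this
block has at most $K$ rows or at most $K$ columns, say the former. Its columns,
directed from the one containing $g$ towards the one containing $u$, are the
required bars.

If $R(g,u)$ is degenerate, then it is a segment, say a horizontal one. It misses
the interior of every pixel, for otherwise the pixels along it would all have
the same $y$-range and form a block containing it. So consecutive horizontal
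pixel-sides cover it, and these are the required bars.
\end{proof}

The corners, open sides and interiors of the pixels partition $P$ into
\emph{cells}, and every bar is a union of cells. By Lemma~\ref{lem:sweep},
points of the same cell are therefore interchangeable, both as guards and as
points to be guarded. From now on we keep at most one point of $U$ and one
point-guard of $\Gamma$ in each cell. A pixel then contains at most ten guards,
itself included.

\subsection{Labels on the Pixels}

A \emph{value} for a bar $B$ is one of the following: the symbol \emph{dark},
the predecessor $B^-$ (if it exists), or a guard of $\Gamma$ that meets $B$. A
\emph{label} for a pixel $\psi$ gives a value to every bar that meets $\psi$,
subject to two rules.
\begin{itemize}
\item[(a)] If $B$ has value $B^-$, and $B^-$ also meets $\psi$, then $B^-$ is
not dark.
\item[(b)] Every point of $U\cap\psi$ lies in a bar that is not dark.
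\end{itemize}
Fix for each guard a pixel that contains it, its \emph{home}. The \emph{cost} of
a label for $\psi$ is the number of guards with home $\psi$ that occur in it as
values. Two labels are \emph{compatible} if they agree on their common bars. A
\emph{labelling} chooses a label for each pixel so that neighbours in $D$ have
compatible labels. Its cost is the sum of the costs of its labels.

\begin{lemma}\label{lem:labels}
If $S\subseteq\Gamma$ guards $U$, then there is a labelling of cost at most
$|S|$. Conversely, the guards that occur in a labelling guard $U$, and their
number is its cost.
\end{lemma}
\begin{proof}
Given $S$, call a bar \emph{lit} if it is downstream of a bar that meets a guard
of $S$. Give a lit bar $B$ as its value a guard of $S$ that meets it, if there
is one. Otherwise $B^-$ exists and is lit, and we give $B$ the value $B^-$. Make
all other bars dark. At every pixel, (a) holds by construction and (b) holds by
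Lemma~\ref{lem:sweep}. This is a labelling, and only guards of $S$ are paid for,
each at most once.

Now take any labelling. The pixels containing a given point are connected in
$D$, since they follow each other around that point. A bar is a connected set,
so the pixels that meet it are connected in $D$ as well. Hence each bar has the
same value in all labels in which it appears. If a guard is the value of a bar,
then that bar meets the guard's home. So every guard that occurs is paid for
exactly once.

Let $u\in U$. By (b), $u$ lies in a bar $B$ that is not dark. If $B$ has value
$B^-$, then (a), applied at a pixel that meets $B\cap B^-$, shows that $B^-$ is
not dark either. We repeat this step. It always moves in the same direction, so
we end at a bar whose value is a guard. By Lemma~\ref{lem:sweep}, this guard
guards $u$.
\end{proof}

There are few labels. A pixel $\psi$ meets $O(1)$ pixels and pixel-sides, and
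each pixel is part of $O(K^2)$ bars, so $O(K^2)$ bars meet $\psi$. A bar meets
$O(K)$ pixels and hence has $O(K)$ possible values. Thus $\psi$ has at most
$q=(2K)^{O(K^2)}$ labels, a constant for thin polygons.

\subsection{Finding a Cheapest Labelling}

What remains is standard dynamic programming~\cite{bertele,cygan}, which we
include for completeness. A \emph{tree decomposition} of $D$ is a tree whose
nodes, the \emph{bags}, are sets of pixels, such that each edge of $D$ lies in a
bag and the bags containing any one pixel form a non-empty subtree. Its
\emph{width} $w$ is the largest bag size minus one. The \emph{treewidth} of $D$
is the smallest possible width.

Root such a tree. A \emph{state} of a bag $X$ chooses labels for the pixels of
$X$ that are compatible along all edges of $D$ inside $X$. By the two defining
properties, a labelling is the same as a choice of one state per bag in which
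adjacent bags agree on their common pixels. For a state $\lambda$ of $X$, let
$c_X(\lambda)$ be the total cost of its labels at those pixels whose topmost bag
is $X$. From the leaves up, with $\min\emptyset=\infty$, compute
\[
F_X(\lambda)=c_X(\lambda)+\sum_{Y\text{ child of }X}
\min\{F_Y(\mu):\ \mu\text{ a state of $Y$ agreeing with $\lambda$ on }X\cap Y\}.
\]
By induction, $F_X(\lambda)$ is the least total cost of states for the subtree
at $X$ that agree in this way and use $\lambda$ at $X$. The minimum at the root
is thus the cost of a cheapest labelling, and tracing the minima back finds one.
By Lemma~\ref{lem:labels}, its guards are an optimal solution; if the minimum is
$\infty$, there is no solution. Each edge of the tree requires us to compare at
most $q^{2(w+1)}$ pairs of states.

\subsection{Run-time Analysis}
\label{sec:time}

We need to know that there are few pixels. Call a pixel \emph{outer} if it has a
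side on $\partial P$.

\begin{lemma}\label{lem:count}
From every pixel, a walk in $D$ of at most $K$ steps to the right followed by at
most $K$ steps up reaches an outer pixel. There are $O(K^2n)$ pixels.
\end{lemma}
\begin{proof}
If all such walks from $\psi$ existed, then by Observation~\ref{obs:grid} they
would fill a $(K+1)\times(K+1)$ block. So one of them is stopped by
$\partial P$, at an outer pixel. That pixel and the two step counts determine
$\psi$. There are at most $3n$ outer pixels, since each pixel-corner on
$\partial P$ is a vertex of $P$ or the end of one of at most $2n$ rays.
\end{proof}

This bound is stated in~\cite{bm16}. As noted in~\cite{bm17}, counting all
short walks gives only an exponential dependence on $K$; this is why we allow
just one bend.

We count time under the same two conventions as~\cite{bm16}. First, we can find
in constant time a point of $U$ and a point-guard in a given cell (if there are
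any), and test whether a pixel is in $\Gamma$. Second, $O(n)$ time is charged
for the vertical and the horizontal decomposition of $P$, that is, for the
partitions by the rays of one direction. These take $O(n)$ time if
$h=0$~\cite{chazelle} and $O(n+h\log h)$ time in general~\cite{chan}. So the
second convention matters only for bounds that do not depend on $h$. For those,
here as in~\cite{bm16}, the two decompositions must be regarded as given.%
\footnote{In the comparison model this is unavoidable. Cut $h$ unit squares,
listed in arbitrary order, out of the middle row of a rectangle of height 3.
The polygon is thin and its dual has treewidth 2. Let $U=P$, and let $\Gamma$
consist of the pixels in the middle row. The only solution is $\Gamma$, and
listing these pixels reveals the sorted order of the holes.}

To obtain the pixels, visit the slices of the vertical decomposition so that
each comes after its left neighbours. A horizontal ray that crosses a slice
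either continues from a left neighbour or starts on $\partial P$ at the left
side of the slice. The horizontal decomposition lists the rays of the second
kind in order along each edge of $P$. Hence scanning and concatenating lists
gives the rays through each slice from bottom to top. This builds $\Psi$ and $D$
in $O(n+|\Psi|)$ time. The labels of a pixel can then be listed in $q^{O(1)}$
time by inspecting its surroundings.

Finally, for an $N$-vertex graph of treewidth at most $k$, Korhonen's
algorithm~\cite{korhonen} finds a tree decomposition of width at most $2k+1$ in
$2^{O(k)}N$ time. The dynamic program on it takes $q^{O(k)}|\Psi|$ time. This
proves the main theorem.

\begin{theorem}\label{thm:main}
Let $P$ be a $K$-thin polygon whose dual graph has treewidth at most $k$, where
$K,k\geq 1$. For all $U\subseteq P$ and $\Gamma\subseteq P\cup\Psi$, the
$(U,\Gamma,P)$-rGuarding problem can be solved in $(2K)^{O(K^2k)}\,n$ time. If
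$P$ is thin, the time is $2^{O(k)}n$.
\end{theorem}

\section{Special Cases and Generalizations}

The other algorithmic results of~\cite{bm16} follow by choosing $K$ and $k$.
The sets $U$ and $\Gamma$ remain arbitrary.

\subsection{Thin Polygons Without Holes}

In a thin polygon, a side shared by two pixels has both ends on $\partial P$. If
there are no holes, it therefore separates $P$. So every edge of $D$ is a
bridge, and $D$ is a tree. No treewidth algorithm is needed, and $K=k=1$.

\begin{corollary}
In a thin polygon without holes, $(U,\Gamma,P)$-rGuarding can be solved in
$O(n)$ time.
\end{corollary}

\subsection{Polygons of Any Thickness}

For $k\geq 1$, the $(k+1)\times(k+1)$-grid has treewidth $k+1$~\cite{cygan}. So
a polygon whose dual has treewidth at most $k$ is $k$-thin, and we may take
$K=k$.

\begin{corollary}
In any orthogonal polygon whose dual graph has treewidth at most $k$, where
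$k\geq 1$, $(U,\Gamma,P)$-rGuarding can be solved in $(2k)^{O(k^3)}\,n$ time.
\end{corollary}

\subsection{$K$-Thin Polygons With Holes}

\begin{corollary}
In a $K$-thin polygon with $h$ holes, $(U,\Gamma,P)$-rGuarding can be solved in
$(2K)^{O(K^3(h+1))}\,n$ time. Thus it is fixed-parameter tractable in $K+h$, and
takes $2^{O(h+1)}n$ time in thin polygons.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:main} it suffices to show that $D$ has treewidth
$O(K(h+1))$. As in~\cite{bm16}, add to $D$ a vertex for each hole and one for
the exterior, adjacent to the pixels that have a side there. The resulting graph
is planar and connected. By Lemma~\ref{lem:count}, the $h+1$ balls of radius
$d=2K+1$ around the new vertices cover it. A shortest path has at most $2d+1$
vertices in each ball, so the diameter is $O(K(h+1))$. A planar graph of radius
$\rho$ has treewidth at most $3\rho+1$~\cite{rs}, and $D$ is a subgraph of this
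graph.
\end{proof}

\section{Conclusion}

Although $r$-visibility is defined by rectangles of unbounded length, in a
$K$-thin polygon it can be certified one pixel at a time. The linear-time
results of Biedl and Mehrabi then follow from ordinary dynamic programming on
the dual graph. We made no attempt to economize on labels, and their number is a
large constant even for $K=1$. How few suffice for thin polygons, and can the
general run-time be lowered to $2^{O(k)}n$?

\end{document}
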